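\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}

\title[A short proof of the tensor CLT]{A short proof of the Central Limit
Theorem for tensor products of free variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Lancien, Santos and
Youssef for the tensors $a_k\otimes a_k$, where the $a_k$ are free and
identically distributed. We show that the tensor square of the centered part of
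$a_k$ can be replaced by a variable free from everything else, at a cost of
$O(n^{-1/2})$ in each moment of the normalized sum. The theorem then follows
from the usual free central limit theorem. The argument uses no partitions,
cumulants or generalized notions of independence.
\end{abstract}

\section{Introduction}\label{sec: introduction}

Voiculescu's Free Central Limit Theorem \cite{V}, \cite[Lecture 8]{NS}
identifies the semi-circle law as the limit of normalized sums of free
variables. To state it, let $\A$ be a unital $*$-algebra with a tracial state
$\tau$. An element $x$ is \emph{centered} if $\tau(x)=0$. Unital subalgebras are
\emph{free} if a product of centered elements taken from them is centered as
soon as neighboring factors come from different subalgebras. Variables are free
if the unital algebras they generate are. We identify the law of a self-adjoint
variable with its sequence of moments, and write $\Rightarrow$ for convergence
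of all moments. If $(x_k)_{k\in\N}$ are free, self-adjoint and identically
distributed, with $\tau(x_k)=0$ and $\tau(x_k^2)=1$, the theorem says that
\begin{equation}\label{eq: free CLT}
    X_n:=\frac{1}{\sqrt n}\sum_{k\in[n]}x_k\Rightarrow\mu_{sc},
\end{equation}
where $[n]=\{1,\ldots,n\}$ and $\mu_{sc}$ has density
$\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$.

Motivated by the spectra of random quantum channels, Lancien, Santos and Youssef
\cite{LSY} found the analogue of \eqref{eq: free CLT} for tensor squares of free
variables in $(\A\otimes\A,\tau\otimes\tau)$. Our aim is to deduce their theorem
directly from \eqref{eq: free CLT}. Following their notation, we write $t\mu$
for the image of $\mu$ under multiplication by $t$ (so $0\mu$ is the point mass
at $0$), $+$ for classical convolution, and $\boxplus$ for free convolution.

\begin{theorem}[{\cite[Theorem 1.1]{LSY}}]\label{th: main}
Let $(a_k)_{k\in\N}$ be free copies of a self-adjoint variable $a\in(\A,\tau)$
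of mean $\lambda$ and variance $\sigma^2\neq0$. Set
\[
    \delta^2:=\sigma^2(\sigma^2+2\lambda^2),\qquad
    q:=\frac{2\lambda^2}{\sigma^2+2\lambda^2}.
\]
Then, as $n\to\infty$,
\[
    S_n:=\frac{1}{\delta\sqrt n}\sum_{k\in[n]}(a_k\otimes a_k-\lambda^2)
    \ \Rightarrow\
    \mu_q:=\sqrt q\left(\frac1{\sqrt2}\mu_{sc}+\frac1{\sqrt2}\mu_{sc}\right)
    \boxplus\sqrt{1-q}\,\mu_{sc}.
\]
\end{theorem}

Several proofs are known. The original one writes the limiting moments as sums
over pair partitions, evaluates each term by a recursion on colored blocks, and
matches the result with the free cumulants of $\mu_q$. Skoufranis \cite{S} gave
a proof with bi-free cumulants, and Nechita and Park \cite{NP} gave one with
tensor free cumulants. The most direct proof we know, and the closest to ours,
is due to C\'ebron, Santos and Youssef \cite{CSY}. With
$x_k:=(a_k-\lambda)/\sigma$, it starts from the decomposition
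\begin{equation}\label{eq: decomposition}
    a_k\otimes a_k-\lambda^2
    =\lambda\sigma\,(x_k\otimes1+1\otimes x_k)+\sigma^2\,x_k\otimes x_k.
\end{equation}
A limit theorem for products of $\epsilon$-independent variables, formulated
with graphons, then gives the joint limiting moments of the three resulting sums
in terms of pair partitions. The limit is recognized through the
moment-cumulant formula of Speicher and Wysocza\'nski \cite{SW}. The results of
\cite{NP,CSY} also cover higher tensor powers, which we do not treat.

We borrow \eqref{eq: decomposition} from \cite{CSY}, but we neither compute the
limiting moments nor have to recognize them afterwards. Instead, we replace each
$x_k\otimes x_k$ by a new copy of $x_k$, free from everything else. The modified
sum is made of three copies of $X_n$, two independent and the third free from
both, so its limit is read off from \eqref{eq: free CLT}. The key point is that
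\emph{the replacement does not change the trace of any product in which each
index $k$ occurs at most twice}. This takes a few lines of induction, and the
other products are negligible.

The idea of exchanging summands for more convenient ones with the same
second-order behavior is Lindeberg's; see Kargin \cite{K} for a noncommutative
version. Here all summands are exchanged at once. The count of negligible
products is the usual one from moment proofs of central limit theorems
\cite[Lecture 8]{NS}, \cite[Section 4]{LSY}. Identities like the unprimed ones
in Lemma~\ref{lemma: one index} occur within the computations of
\cite[Sections 4 and 5.3]{LSY}; we prove all those that we need.

Section~\ref{sec: prelim} collects the basic facts on freeness that we use.
Section~\ref{sec: model} defines the modified sum and finds its limit.
Section~\ref{sec: proof} compares it with $S_n$ and proves
Theorem~\ref{th: main}.

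\section{Preliminaries and notations}\label{sec: prelim}

A \emph{tracial space} is a unital algebra $\M$ with a linear functional
$\varphi$ such that $\varphi(1)=1$ and $\varphi(uv)=\varphi(vu)$ for all $u,v$.
Besides \eqref{eq: free CLT}, we use only the following textbook facts
\cite[Lectures 5 and 6]{NS}.
\begin{enumerate}[label=(F\arabic*)]
    \item\label{F: product} Any two tracial spaces embed, with their traces, as
    free subalgebras of a tracial space, their free product.
    \item\label{F: grouping} Freeness is associative. Each member of a free
    family is free from the algebra generated by the others, and a free family
    stays free when a member is replaced by a free family of its subalgebras.
    \item\label{F: moments} The mixed moments of free subalgebras are given by
    universal polynomials in the moments of the individual subalgebras.
\end{enumerate}
We also record two standard consequences of the definition of freeness.

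\begin{lemma}\label{lemma: freeness}
Let $\B,\CC$ be free unital subalgebras of a tracial space $(\M,\varphi)$, and
let $x\in\B$ be centered.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item For all $c,d\in\CC$, we have $\varphi(xc)=0$ and
    $\varphi(xcxd)=\varphi(x^2)\varphi(c)\varphi(d)$.
    \item If $\varphi(xb)=0$ for all $b$ in a unital subalgebra
    $\B_0\subseteq\B$, then $\varphi(xm)=0$ for all $m$ in the algebra generated
    by $\B_0$ and $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By linearity, we may assume that each of $c,d$ is either $1$ or centered.
The first identity is then immediate, and so is the second if $c=d=1$.
Otherwise, $xcxd$ is, up to a cyclic rotation, an alternating product of
centered elements, and both sides vanish.

(ii) This algebra is spanned by $1$ and the alternating products
$m=m_1\cdots m_r$ of centered elements of $\B_0$ and $\CC$. If $m_1\in\CC$, then
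$xm_1\cdots m_r$ is an alternating product of centered elements of $\B$ and
$\CC$. If $m_1\in\B_0$, the same is true of $(xm_1)m_2\cdots m_r$, by the
hypothesis on $x$.
\end{proof}

\section{A free model for the limiting measure}\label{sec: model}

From now on we are in the setting of Theorem~\ref{th: main}, with
$\sigma,\delta>0$. The variables $x_k=(a_k-\lambda)/\sigma$ satisfy the
hypotheses of \eqref{eq: free CLT}. Put
\[
    y_k:=x_k\otimes1+1\otimes x_k,\qquad z_k:=x_k\otimes x_k,\qquad
    \alpha:=\frac{\lambda\sigma}{\delta},\qquad\beta:=\frac{\sigma^2}{\delta},
\]
so that $|\alpha|=\sqrt{q/2}$ and $\beta=\sqrt{1-q}$. Using \ref{F: product},
let $(\M,\varphi)$ be the free product of $(\A\otimes\A,\tau\otimes\tau)$ with
another copy $\A'$ of $(\A,\tau)$, and let $z_k'\in\A'$ be the copy of $x_k$. By
\eqref{eq: decomposition},
\[
    S_n=\frac1{\sqrt n}\sum_{k\in[n]}(\alpha y_k+\beta z_k),
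    \qquad\text{and we define}\qquad
    S_n':=\frac1{\sqrt n}\sum_{k\in[n]}(\alpha y_k+\beta z_k').
\]

\begin{proposition}\label{prop: model}
We have $S_n'\Rightarrow\mu_q$.
\end{proposition}

\begin{proof}
If $X_n'\in\A'$ is the copy of $X_n$, then
\[
    S_n'=\alpha(X_n\otimes1+1\otimes X_n)+\beta X_n'.
\]
Here $X_n\otimes1$ and $1\otimes X_n$ are classically independent, and $X_n'$ is
free from the algebra they generate. Thus $S_n'$ has law
$(\alpha\nu_n+\alpha\nu_n)\boxplus\beta\nu_n$, where $\nu_n$ is the law of
$X_n$. By the binomial formula and \ref{F: moments}, each moment of this law is
a fixed polynomial in the moments of $\nu_n$. Hence \eqref{eq: free CLT} gives
$S_n'\Rightarrow(\alpha\mu_{sc}+\alpha\mu_{sc})\boxplus\beta\mu_{sc}$. Since
$\mu_{sc}$ is symmetric, the sign of $\alpha$ is irrelevant, and this law is
$\mu_q$.
\end{proof}

\section{Proof of Theorem~\ref{th: main}}\label{sec: proof}

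It remains to compare the moments of $S_n$ and $S_n'$. A \emph{word} $W$ is a
finite, possibly empty, sequence of letters from $\{y_k,z_k:k\in\N\}$. We also
write $W$ for the product of its letters, and $W'$ for the product obtained by
replacing every letter $z_k$ with $z_k'$. Each letter $y_k$ or $z_k$ counts as
one \emph{occurrence} of the index $k$. Since $\varphi$ is tracial, rotating a
word cyclically changes neither $\varphi(W)$ nor $\varphi(W')$.

\subsection{Contribution of a single index}
The two models obey the same rules for removing an index.

\begin{lemma}\label{lemma: one index}
If the index $k$ does not occur in the words $U$ and $V$, then
\begin{align}
    \varphi(y_kU)=\varphi(z_kU)=\varphi(z_kUy_kV)&=0,
    &\varphi(z_kUz_kV)&=\varphi(U)\varphi(V),\label{eq: tensor rules}\\
    \varphi(y_kU')=\varphi(z_k'U')=\varphi(z_k'U'y_kV')&=0,
    &\varphi(z_k'U'z_k'V')&=\varphi(U')\varphi(V').\label{eq: free rules}
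\end{align}
\end{lemma}

\begin{proof}
Let $\A_0$ be the unital algebra generated by the $x_j$ with $j\ne k$. It is
free from $x:=x_k$ by \ref{F: grouping}. We prove \eqref{eq: tensor rules} for
all $U,V\in\A_0\otimes\A_0$. By linearity, take $U=u_1\otimes u_2$ and
$V=v_1\otimes v_2$. Lemma~\ref{lemma: freeness}(i), applied on each leg, gives
\begin{align*}
    \varphi(y_kU)&=\tau(xu_1)\tau(u_2)+\tau(u_1)\tau(xu_2)=0,\\
    \varphi(z_kU)&=\tau(xu_1)\tau(xu_2)=0,\\
    \varphi(z_kUy_kV)&=\tau(xu_1xv_1)\tau(xu_2v_2)
        +\tau(xu_1v_1)\tau(xu_2xv_2)=0,\\
    \varphi(z_kUz_kV)&=\tau(xu_1xv_1)\tau(xu_2xv_2)
        =\tau(u_1)\tau(v_1)\tau(u_2)\tau(v_2)=\varphi(U)\varphi(V).
\end{align*}

We turn to \eqref{eq: free rules}. By \ref{F: grouping}, $z_k'$ is free from the
algebra generated by $\A\otimes\A$ and the $z_j'$ with $j\neq k$. This algebra
contains $U'$, $V'$ and $y_k$, so Lemma~\ref{lemma: freeness}(i) gives the three
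identities involving $z_k'$. Finally, we have just seen that $\varphi(y_kb)=0$
for all $b\in\A_0\otimes\A_0$. Therefore $\varphi(y_kU')=0$ by
Lemma~\ref{lemma: freeness}(ii), with $\B=\A\otimes\A$, $\B_0=\A_0\otimes\A_0$
and $\CC=\A'$.
\end{proof}

\subsection{Comparison of words}

\begin{proposition}\label{prop: words}
We have $\varphi(W)=\varphi(W')$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item Some index occurs exactly once in $W$.
    \item No index occurs more than twice in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Rotate the letter carrying that index to the front. Both traces vanish by
Lemma~\ref{lemma: one index}.

(ii) We use induction on the length of $W$. If $W$ contains only letters $y_j$,
or is empty, then $W=W'$. Otherwise, rotate a letter $z_k$ to the front. The
word becomes
\[
    z_kU,\qquad z_kUy_kV,\qquad\text{or}\qquad z_kUz_kV,
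\]
where $k$ does not occur in $U$ or $V$. In the first two cases, both traces
vanish by Lemma~\ref{lemma: one index}. In the third, $U$ and $V$ are shorter
words satisfying (ii), so the same lemma and the induction hypothesis give
\[
    \varphi(W)=\varphi(U)\varphi(V)=\varphi(U')\varphi(V')=\varphi(W').
    \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th: main}}
Fix $p\ge1$. Expanding the powers and using $|\alpha|,|\beta|\le1$, we get
\begin{equation}\label{eq: expansion}
    \left|\varphi(S_n^p)-\varphi\big((S_n')^p\big)\right|
    \le n^{-p/2}\sum_W\left|\varphi(W)-\varphi(W')\right|,
\end{equation}
where $W$ runs over the words of length $p$ with indices in $[n]$.

The $x_k$ are free and identically distributed, so by \ref{F: moments} neither
$\varphi(W)$ nor $\varphi(W')$ changes when the indices are permuted. Each
summand in \eqref{eq: expansion} thus equals one coming from a word with indices
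in $[p]$. There are finitely many such words, so all summands are bounded by a
constant $M_p$ that does not depend on $n$.

By Proposition~\ref{prop: words}, a summand can be nonzero only if every index
present in $W$ occurs at least twice and one of them occurs at least three
times. Such a word has at most $d:=\lfloor(p-1)/2\rfloor$ distinct indices. To
specify it, choose a list of $d$ elements of $[n]$ containing these indices, and
then, at each of the $p$ positions, one of at most $2d\le p$ letters. So there
are at most $n^dp^p$ nonzero summands, and
\[
    \left|\varphi(S_n^p)-\varphi\big((S_n')^p\big)\right|
    \le\frac{M_p\,p^p}{\sqrt n}.
\]
Since $\varphi(S_n^p)=(\tau\otimes\tau)(S_n^p)$, Proposition~\ref{prop: model}
now gives $S_n\Rightarrow\mu_q$. \qed

\end{document}
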